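\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\inter}{int}

\title[Cusps on the boundary of the deformation space]{Cusps on the boundary of the deformation space of a closed hyperbolic manifold, and manifolds with no deformable cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed hyperbolic $3$--manifold fibering over the circle. If $M$ contains an immersed totally geodesic surface, we bend a finite cover of $M$ in $\HH^4$ until it reaches a geometrically finite boundary group whose fiber subgroup has infinitely many cusps and violates Ahlfors' finiteness theorem. Potyagailo proved this for manifolds commensurable with right-angled reflection groups. Some hypothesis is necessary: no finite cover of the Weeks manifold can be deformed at all. Our method also gives discrete faithful actions of closed hyperbolic $3$--manifold groups on $\HH^4$ which are geometrically infinite, either without parabolics or with infinitely many cusps.
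\end{abstract}

\maketitle

\section{Introduction and statement of results}

We identify the group $\Conf(S^n)=SO_+(n+1,1)$ of orientation-preserving M\"obius transformations with the group of orientation-preserving isometries of $\HH^{n+1}$. A discrete subgroup $G$ has a limit set $\Lambda(G)$ and a domain of discontinuity $\Omega(G)=S^n\setminus\Lambda(G)$. It is a \emph{function group} if it preserves a component of $\Omega(G)$. A \emph{cusp} of $G$ is a conjugacy class of maximal parabolic subgroups. The group is \emph{geometrically finite} if each limit point is conical or bounded parabolic, and \emph{convex cocompact} if each limit point is conical \cite{Bo}.

Let $M=\HH^n/\Gamma$, $n\ge3$, be a closed orientable hyperbolic manifold, so that $\Gamma\subset SO_+(n,1)\subset\Conf(S^n)$. As in \cite{P}, a representation $\rho\colon\Gamma\to\Conf(S^n)$ is \emph{admissible} if it is discrete and faithful, has no parabolics, and is induced by a homeomorphism $\Omega(\Gamma)\to\Omega(\rho\Gamma)$. The conjugacy classes of admissible representations form the deformation space $\Def(\Gamma)$.

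The finiteness theorems of Ahlfors and Sullivan say that a finitely generated Kleinian group in $S^2$ has a quotient of finite type and finitely many cusps. Kapovich and Potyagailo showed that both fail in $S^3$, even for free function groups \cite{KP1,KP2,K1}. See \cite{K3} for a survey and \cite{IMM} for more recent examples in higher dimensions. Potyagailo \cite{P} found the same failure on the boundary of a deformation space. He assumed that $M^3$ fibers over the circle and that $\Gamma$ is commensurable with the reflection group of a right-angled polyhedron. He then bent a finite cover of $M$ to a limit in which the fiber group has infinitely many cusps and a quotient with infinitely generated fundamental group. The reflections are used throughout his construction.

We need only one totally geodesic hypersurface, and no symmetry. Our hypothesis is:
\begin{itemize}
\item[(H)] $M$ contains a closed immersed totally geodesic hypersurface, and the quasiconvex subgroups of $\Gamma$ are separable.
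\end{itemize}
Separability is automatic for $n=3$ \cite{Ag}. In every dimension, (H) holds for closed arithmetic manifolds of simplest type \cite{BHW}.

\begin{theorem}\label{T1}
Assume {\rm(H)}, and let $F$ be a nontrivial normal subgroup of infinite index in $\Gamma$, for instance the fiber group of a fibration. There are a subgroup $L\subset\Gamma$ of finite index and a path of discrete faithful representations $\rho_t\colon L\to\Conf(S^n)$, $t\in[0,1]$, such that $\rho_0$ is the inclusion, $\rho_t\in\Def(L)$ for $t<1$, and $\rho_1\in\partial\Def(L)$. With $F_L=F\cap L$, the following hold.
\begin{enumerate}
\item $\rho_1(L)$ is geometrically finite with exactly one cusp. Its domain of discontinuity has exactly two components $\Omega^\pm$, both invariant.
\item $\rho_1(F_L)$ has infinitely many cusps.
\item The manifold $\Omega^-/\rho_1(F_L)$ has infinitely many ends and $b_{n-1}=\infty$. For $n=3$ it also has $b_1=\infty$, so its fundamental group is not finitely generated.
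\end{enumerate}
\end{theorem}

This contains the theorem of \cite{P}, since the mirrors of a cocompact reflection group give closed totally geodesic surfaces. Among closed arithmetic $3$--manifolds, infinitely many commensurability classes satisfy (H) \cite{MR}, while only finitely many contain a reflection group \cite{Ag2}.

One would like to have Theorem~\ref{T1} for every closed fibered hyperbolic $3$--manifold. That statement is false.

\begin{theorem}\label{T2}
Let $M=\HH^3/\Gamma$ be closed and arithmetic. Suppose that its invariant trace field $k\subset\C$ is not preserved by complex conjugation, as is the case when $[k:\mathbb Q]$ is odd. Then $H^1(L,\R^{3,1})=0$ for \emph{every} subgroup $L\subset\Gamma$ of finite index, and the conjugates of the inclusion form a connected component of $\Hom(L,\Conf(S^3))$.
\end{theorem}

The theorem applies to the Weeks manifold, whose field is cubic, and to infinitely many other commensurability classes \cite{MR}. Each of these classes contains fibered manifolds \cite{Ag}. Closed $3$--manifolds that are locally rigid in $\Conf(S^3)$ were found in \cite{K2,Sc,FP}, and \cite{Mo} gives a recent account of the deformation problem. Those results concern individual manifolds rather than all their finite covers. The vanishing behind Theorem~\ref{T2} is an instance of the purity argument of automorphic theory (see \cite{Cl}). Our contribution there is only its application to this problem.

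In Theorem~\ref{T1} the finiteness theorems fail for a subgroup of infinite index. Our last result shows that the cusp finiteness theorem can fail for the closed manifold group itself.

\begin{theorem}\label{T3}
Assume {\rm(H)}, and let $G'\subset\Conf(S^n)$ be any nontrivial free function group of finite rank. There are a subgroup $L\subset\Gamma$ of finite index, a malnormal quasiconvex subgroup $G\subset L$, and a discrete faithful representation $\rho\colon L\to\Conf(S^n)$ with $\rho(G)=G'$. Every element of $L$ that is not conjugate into $G$ has loxodromic image.
\end{theorem}

\begin{corollary}
Let $M$ be a closed orientable hyperbolic $3$--manifold containing a closed immersed totally geodesic surface. Some finite-index subgroup of $\pi_1M$ acts discretely and faithfully on $\HH^4$ with no parabolics and is geometrically infinite. Some finite-index subgroup acts discretely and faithfully on $\HH^4$ with infinitely many cusps.
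\end{corollary}

\noindent\textbf{Remark.} We do not obtain a necessary and sufficient condition on $M$: there are manifolds to which neither Theorem~\ref{T1} nor Theorem~\ref{T2} applies. Theorem~\ref{T2} excludes paths starting at the inclusion, and says nothing about other components of $\Def(L)$. We do not claim that the representations of Theorem~\ref{T3} lie in $\partial\Def(L)$.

\section{Outline of the proof}

We describe the proof of Theorem~\ref{T1}. The lifts of the totally geodesic hypersurface will be called \emph{walls}.

\medskip\noindent\textbf{Step 1.} Bend $\HH^n$ along two disjoint walls until the two outer pieces almost touch. Take $\gamma\in F$ whose axis is close to the common perpendicular of the walls. If the axis were exactly this perpendicular, the bent image of $\gamma$ would become parabolic when two spheres become tangent, as in \cite{P}. Without reflections we cannot arrange this. We correct the error exactly by small bendings along three further families of walls.

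\medskip\noindent\textbf{Step 2.} Using separability, we find a finite cover in which all other translates of these walls are very far away. A local-to-global argument, uniform up to the parabolic time, shows that the bent groups are discrete and identifies their limit sets.

\medskip\noindent\textbf{Step 3.} The single cusp of $\rho_1(L)$ lifts to infinitely many cusps of $\rho_1(F_L)$, as in \cite{K1,P}.

\medskip
For Theorem~\ref{T3} we use the configuration of Step 1 as a joint between two tangent balls, and join a ball to its $G'$--translates by chains of balls. Theorem~\ref{T2} is independent of the rest.

\section{Preliminaries}

Let $e_0,e_1,\dots,e_n,\nu$ be an orthonormal basis of $\R^{n+1,1}$ with $e_0$ timelike, and let $\HH^n=\HH^{n+1}\cap\nu^\perp$. Points of the closed ball $\Hb^{n+1}$ are rays, so the signs of their coordinates $z_0,z_1,\dots,z_n,z_\nu$ make sense. Closures are taken in the closed ball. Put $\mathbf G=SO_+(n+1,1)$ and $\mathbf H=SO_+(n,1)$, and identify the Lie algebra of $\mathbf G$ with $\bigwedge^2\R^{n+1,1}$. Let $\mathbf M=SO(n-1)$ be the rotation group of the span of $e_2,\dots,e_n$.

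Assume (H). Fix a hyperplane $P\subset\HH^n$ with cocompact stabilizer in $\Gamma$. The walls are the $\Gamma$--translates of $P$. We shall use that, for any nontrivial normal subgroup of $\Gamma$, the pairs of fixed points of its elements are dense in $S^{n-1}\times S^{n-1}$.

\subsection*{Bending}
We recall the construction of Thurston and Johnson--Millson \cite{JM}. For a wall $W$ with unit normal $v\in\nu^\perp$, let $R_W(\theta)$ be the rotation about $W$ taking $v$ to $\cos\theta\,v+\sin\theta\,\nu$.

Consider a family of walls with disjoint closures, each carrying an angle in $(-\pi,\pi)$, and a base point $o$ on none of them. For $z$ on no wall, let $E(z)$ be the product, from left to right, of the rotations about the walls crossed by $[o,z]$. Normals point in the direction of travel. The \emph{bending map} $f(z)=E(z)z$ extends to a $1$--Lipschitz map $\HH^n\to\HH^{n+1}$. It extends continuously to every ideal point near which the family is finite. If the family and its angles are invariant under a subgroup of $\mathbf H$, then $\rho(g)=E(go)g$ is a representation of that subgroup and $f$ is equivariant.

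Bending along a single wall is injective on $\Hb^n$. If its angle is at most $\theta_*<\pi$ in absolute value, it turns geodesics by at most $\theta_*$. Hence there is $c_0=c_0(\theta_*)$ such that
\begin{equation}\label{one}
d(fz,fz')\ge d(z,z')-c_0\quad\text{if $[z,z']$ meets at most one wall.}
\end{equation}

\begin{lemma}\label{L1}
There is a geodesic $\sigma$ crossing transversally, in this order, a finite family of walls $\cA_0$, a wall $W_-$, a finite family $\cA_1$, a wall $W_+$ and a finite family $\cA_2$, such that all these walls have disjoint closures, $\sigma$ is orthogonal to $W_\pm$, and the normals of each $\cA_i$ span $\R^{n,1}$.
\end{lemma}

\begin{proof}
Every point of $S^{n-1}$ is a limit of walls shrinking to it. So the normals of the walls whose closures lie in a given open half-space span $\R^{n,1}$. By induction we obtain a nested family $\cA$ of $n+1$ walls with disjoint closures and independent normals. An open set of geodesics crosses all of them.

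By ergodicity of the geodesic flow, the rays ending at almost every point of $S^{n-1}$ are dense in $T^1M$. Hence there is a geodesic $\sigma_0$, orthogonal to $P$ at $\sigma_0(0)$, both of whose rays are dense. It crosses translates of $\cA$ at arbitrarily large positive and negative times, at angles bounded below. Choose such translates $\cA^-$ before $P$ and $\cA^+$ after $P$, so far away that their closures miss $\overline P$.

Choose $g_k\in\Gamma$ and $t_k\to\infty$ with $g_k^{-1}\sigma_0'(t_k)\to\sigma_0'(0)$. Then $g_kP$ and $g_k\cA^+$ shrink to $\sigma_0(+\infty)$, and $g_k^{-1}P$ shrinks to $\sigma_0(-\infty)$. So the common perpendicular $\sigma_k$ of $P$ and $g_kP$ satisfies $\sigma_k\to\sigma_0$ and $g_k^{-1}\sigma_k\to\sigma_0$. For large $k$, take $\sigma_k$ with the walls $\cA^-,P,\cA^+,g_kP,g_k\cA^+$.
\end{proof}

We call this finite family the \emph{block}. Conjugate $\Gamma$ so that $\sigma(s)=\cosh s\,e_0+\sinh s\,e_1$ and $W_\pm=\sigma'(\pm b)^\perp$ with $b>0$. Put $\xi_\pm=\sigma(\pm\infty)$, and let $\tau_s\in\mathbf H$ be the translation by $s$ along $\sigma$.

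Give both $W_\pm$ the angle $\theta$, and give the walls of $\cA_0\cup\cA_1\cup\cA_2$ small angles, forming a vector $\alpha$. Let $\varphi_{\theta,\alpha}\colon\Hb^n\to\Hb^{n+1}$ be the bending map which is the identity before the block. Beyond the block it is an isometry $\beta(\theta,\alpha)$. We write
\[
R_\pm=R_{W_\pm}(\theta),\qquad\beta_\theta=\beta(\theta,0)=R_-R_+ .
\]
Define $\theta_*\in(\pi/2,\pi)$ by $\cos\theta_*=-\tanh b$. Finally put
\begin{gather*}
\Sigma=\{z_1=0\},\qquad\Sigma_\theta=R_-\Sigma,\qquad B=\{z\in S^n:z_\nu\le0\},\\
D_s^\pm=\{z\in\Hb^{n+1}:\pm\langle z,\sigma'(\pm s)\rangle\ge0\}.
\end{gather*}
The positive side of $\Sigma_\theta$ is $R_-\{z_1>0\}$.

\begin{lemma}\label{L2}
\textup{(a)} For $0\le\theta<\theta_*$, the map $\varphi_{\theta,0}$ is injective, and it sends $\{z_1>0\}$ and $\{z_1<0\}$ to the open positive and negative sides of $\Sigma_\theta$. The map $\varphi_{\theta_*,0}$ identifies $\xi_-$ with $\xi_+$ and is otherwise injective.

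\textup{(b)} For $s>b$ there is $\theta_s\in(0,\theta_*)$, tending to $\theta_*$ as $s\to\infty$, with the following properties. For $0\le\theta\le\theta_s$, the half-spaces $D_s^-$ and $\beta_\theta D_s^+$ lie on the closed negative and positive sides of $\Sigma_\theta$. They are disjoint if $\theta<\theta_s$. If $\theta=\theta_s$ they meet in one ideal point, and for every $m\in\mathbf M$ the element $\beta_\theta\tau_{2s}m$ is parabolic and fixes this point.

\textup{(c)} As $s\to\infty$, the elements $\tau_s\beta_{\theta_s}\tau_s$ converge to an element $\beta_\infty$ with $\beta_\infty\xi_-=\xi_+$ and $B\cap\beta_\infty B=\{\xi_+\}$.
\end{lemma}

\begin{proof}
Write $r_w$ for the reflection in $w^\perp$, and put $\iota=r_{e_1}$. Then $\iota R_+\iota=R_-^{-1}$, so $\psi=R_-^{-1}\varphi_{\theta,0}$ commutes with $\iota$.

(a) The map $\psi$ is the identity between $W_-$ and $W_+$. A point beyond $W_+$ has the form $z=c\,\sigma(b)+c'\sigma'(b)+z^\perp$ with $0\le c'\le c$, and $c'=c$ only for $z=\xi_+$. We have
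\[
\psi(z)_1=c\sinh b+c'\cos\theta\cosh b .
\]
For $\theta\le\theta_*$ this is positive, except that it vanishes when $\theta=\theta_*$ and $z=\xi_+$. On each of the halves $\{\pm z_1\ge0\}$ the map $\psi$ is a single bending, hence injective. Now (a) follows by symmetry.

(b) We have $R_-^{-1}D_s^-=\{\langle z,w\rangle\le0\}$, where $w=R_-^{-1}\sigma'(-s)$. The half-space $R_-^{-1}\beta_\theta D_s^+=R_+D_s^+$ is its image under $\iota$. A computation gives
\[
\langle w,e_1\rangle=\sinh(s-b)\sinh b+\cosh(s-b)\cosh b\cos\theta .
\]
This decreases in $\theta$, from $\cosh s$ at $0$ to a negative value at $\theta_*$. Let $\theta_s$ be the angle at which it equals $1$. Then $\cos\theta_s\to-\tanh b$.

When $\langle w,e_1\rangle\ge1$, the half-spaces $\{\langle z,w\rangle\le0\}$ and $\{z_1\le0\}$ are nested. The first is the smaller, since its boundary contains $\psi(\sigma(-s))$. It misses $\Sigma$ for $\theta<\theta_s$, and for $\theta=\theta_s$ it touches $\Sigma$ at one ideal point, which is fixed by $\mathbf M$. Since $\tau_{2s}=\iota\,r_{\sigma'(-s)}$, we have
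\[
R_-^{-1}(\beta_\theta\tau_{2s})R_-=\iota\,r_w .
\]
For $\theta=\theta_s$ this is a parabolic element fixing the point of tangency and commuting with $\mathbf M$.

(c) The last formula gives $\tau_s\beta_{\theta_s}\tau_s=r_{w'}\iota$, where $w'=\tau_sR_-e_1$. The unit vector $w'$ lies in the span of $e_0,e_1,\nu$, and
\[
w'_1=1,\qquad w'_\nu=\cosh b\sin\theta_s\to1,\qquad w'_0=-\psi(\sigma(-s))_1>0 .
\]
Hence $w'\to e_0+e_1+\nu$. The limit $\beta_\infty$ takes $\xi_-$ to $\xi_+$, and $\beta_\infty B=\{z_\nu\ge2(z_0-z_1)\}$.
\end{proof}

The next lemma replaces the reflections of \cite{P}.

\begin{lemma}\label{L3}
For $\theta$ near $\theta_*$ and $u,u'\in\mathbf H$ near $1$, there are continuous functions $\alpha=\alpha(\theta,u,u')$ and $m=m(\theta,u,u')\in\mathbf M$, equal to $0$ and $1$ when $u=u'=1$, such that
\begin{equation}\label{exact}
u\,\beta(\theta,\alpha)\,u'=\beta_\theta\,m .
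\end{equation}
\end{lemma}

\begin{proof}
By the implicit function theorem, it suffices to show that the map $(\alpha,m)\mapsto\beta(\theta_*,\alpha)m^{-1}\beta_{\theta_*}^{-1}$ is a submersion at $(0,1)$. The normals of $\cA_i$ span $\nu^\perp$. So the derivatives in the angles of $\cA_i$ span $\R^{n+1,1}\wedge\nu_i$, where $\nu_0=\nu$, $\nu_1=R_-\nu$ and $\nu_2=R_-R_+\nu$. The vectors $R_-^{-1}\nu_i$ are
\[
\cos\theta_*\,\nu+\sin\theta_*\,\sigma'(-b),\qquad\nu,\qquad\cos\theta_*\,\nu-\sin\theta_*\,\sigma'(b).
\]
So the $\nu_i$ span $V=\langle e_0,e_1,\nu\rangle$, and the derivatives in $\alpha$ span $\R^{n+1,1}\wedge V$. A complement to this subspace is $\bigwedge^2V^\perp$, the Lie algebra of $\mathbf M$, which commutes with $\beta_{\theta_*}$.
\end{proof}

\begin{lemma}\label{L4}
Let $\theta_k\in[0,\theta_*)$ converge to $\theta$, and let $\alpha_k\to0$. If $\theta=\theta_*$, assume that \eqref{exact} holds for $(\theta_k,\alpha_k)$ with $u_k,u_k',m_k\to1$. Then $\varphi_k=\varphi_{\theta_k,\alpha_k}$ is injective for large $k$. If $\theta=\theta_*$, then for large $k$ it maps fixed neighbourhoods of $\xi_-$ and $\xi_+$ to the open negative and positive sides of $u_k^{-1}\Sigma_{\theta_k}$.
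\end{lemma}

\begin{proof}
Let $\theta=\theta_*$. Near $\xi_-$ we have $u_k\varphi_k(z)=\varphi_{\theta_k,0}(u_kz)$. Near $\xi_+$ we have $u_k\varphi_k(z)=\varphi_{\theta_k,0}(m_ku_k'^{-1}z)$. So the last assertion follows from Lemma~\ref{L2}(a).

Now suppose that $\varphi_k(z_k)=\varphi_k(z_k')$ with $z_k\ne z_k'$, and pass to limits $z,z'$. Since $\varphi_k\to\varphi_{\theta,0}$ uniformly, either $z=z'$, or $\theta=\theta_*$ and $\{z,z'\}=\{\xi_-,\xi_+\}$. We have just excluded the second case. In the first, a neighbourhood of $z$ meets at most one wall of the block, so $\varphi_k$ is injective on it.
\end{proof}

\subsection*{Passing to a finite cover}
Write $(z|z')_y$ for the Gromov product. We say that a family of maps $f_t\colon\HH^n\to\HH^{n+1}$ is \emph{regular} on a set if there are a constant $c$ and a nondecreasing function $\omega\to\infty$ such that
\begin{equation}\label{reg}
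(f_tz|f_tz')_{f_ty}\le c,\qquad d(f_ty,f_tz)\ge\omega(d(y,z))
\end{equation}
for all $t$, all $y$ in the set, and all segments $[z,z']$ containing $y$.

We use the following standard consequence of the four-point inequality in $\HH^{n+1}$. Suppose that $(x_{i-1}|x_{i+1})_{x_i}\le c$ and $d(x_i,x_{i+1})\ge2c+10$ for all $i$. Then, for $i<j<l$,
\begin{equation}\label{chain}
(x_i|x_l)_{x_j}\le c+2,\qquad d(x_i,x_l)\ge\sum_{i\le j<l}\bigl(d(x_j,x_{j+1})-2c-4\bigr).
\end{equation}

\begin{proposition}\label{P5}
Let $G\subset\Gamma$ be a nontrivial convex cocompact subgroup. Let $\cC$ be a finite union of $G$--orbits of walls whose closures are disjoint from each other and from $\Lambda(G)$. Give these walls $G$--invariant angles in $[-\theta_*,\theta_*]$, depending continuously on $t\in[0,1]$, and let $f_t$ be the bending maps. Assume that there are sets $\Lambda_t\subset S^n$ such that:
\begin{enumerate}
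\item[(i)] $f_t$ maps $S^{n-1}\setminus\Lambda(G)$ injectively into $S^n\setminus\Lambda_t$;
\item[(ii)] if $t_k\to t$ and $z_k\in\HH^n$ tends to a point of $\Lambda(G)$, then $f_{t_k}(z_k)$ accumulates only in $\Lambda_t$.
\end{enumerate}
Then there are a closed metric neighbourhood $C$ of the convex hull of $\Lambda(G)$ and a subgroup $L\supset G$ of finite index in $\Gamma$ with the following properties.
\begin{enumerate}
\item[(a)] The \emph{tubes} $gC$, $g\in L/G$, are a definite distance apart. The walls of $L\cC$ have disjoint closures, and the angles extend $L$--invariantly.
\item[(b)] The bending maps $\hat f_t$ of $L\cC$ are regular outside the interiors of the tubes.
\item[(c)] The associated representations $\rho_t$ of $L$ extend those of $G$ and are discrete and faithful. The subgroup $G$ is malnormal in $L$, and $\rho_t(h)$ is loxodromic unless $h$ is conjugate into $G$.
\end{enumerate}
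\end{proposition}

\begin{proof}
For $W\in\cC$, the closures of the other walls together with $\Lambda(G)$ form a compact set disjoint from $\overline W$. So all segments from $W$ to other walls of $\cC$ meet a fixed compact subset of $\HH^n$. Choose the radius $K\ge2$ of $C$ so large that $C$ contains $o$, meets every wall of $\cC$, and every segment joining two walls of $\cC$ meets $\inter C$.

\smallskip\emph{The maps $f_t$ are regular outside $\inter C$.} First let $y\in\partial C$. As $\partial C/G$ is compact, we may test \eqref{reg} on sequences with $t_k\to t$ and $y_k\to y$. If $z_k$ tends to an ideal point, then $f_{t_k}(z_k)$ leaves every compact set, by continuity off $\Lambda(G)$ and by (ii). This gives $\omega$. If $z_k$ or $z'_k$ stays bounded, so does the Gromov product. If both tend to ideal points, the line joining these points passes through $y$, so one of them is not in $\Lambda(G)$. By (i) and (ii), the two image sequences then have no common accumulation point. This gives $c$.

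Now let $y\notin C$. If $[z,z']$ misses $\inter C$, use \eqref{one}. Otherwise it meets $\inter C$ on one side of $y$, say in $[y,z']$, and enters it at $y_1\in\partial C$. Apply \eqref{reg} at $y_1$ and \eqref{one} on $[z,y_1]$. We get
\begin{align*}
d(f_tz,f_tz')&\ge d(f_tz,f_ty)+d(f_ty,f_tz')-2c-c_0,\\
d(f_ty,f_tz')&\ge d(y,y_1)+\omega(d(y_1,z'))-2c-c_0 .
\end{align*}
So \eqref{reg} holds outside $\inter C$, with new $c$ and $\omega$. Fix $R>0$ with $\omega(R)\ge2c+10$.

\smallskip\emph{Construction of $L$.} This is a combination argument of the kind used in \cite{Gi,BC}. Give $Y=C\cup\bigcup_{W\in\cC}W$ its path metric. A segment from $W$ to $C$ passes within a bounded distance of the compact set $W\cap C$, and a segment between two walls meets $C$. Hence $d_Y\le d+c_1$ for some $c_1$.

The group $G$ acts freely on $\cC$. Let $\ell$ be large, and pick one wall $W$ in each $G$--orbit. By residual finiteness, its stabilizer in $\Gamma$ has a subgroup $H_W$ of finite index which moves $W\cap C$ to sets more than $\ell$ away from it. Glue the manifolds $W/H_W$ to $C/G$ along the sets $W\cap C$, obtaining a compact space $X$. Its universal cover $\widetilde X$ is a tree of copies of $C$ and of walls, with an equivariant developing map $\Delta\colon\widetilde X\to\HH^n$.

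A path of length at most $\ell$ in $\widetilde X$ meets at most one copy of $C$, so it lies in a copy of $Y$. Thus $\Delta$ maps geodesics to $\ell$--local $(1,c_1)$--quasigeodesics. By the local-to-global theorem \cite[Chapter 3]{CDP}, for large $\ell$ the map $\Delta$ is a quasi-isometric embedding, with constants independent of $\ell$. Enlarging $\ell$, we may assume that points whose images are within $2R$ of each other are within $\ell$ of each other in $\widetilde X$. In particular $\Delta$ is injective, and $\pi_1X$ is identified with a quasiconvex subgroup $G_1\supset G$ of $\Gamma$.

Let $Z$ be a compact set with $G_1Z=\Delta\widetilde X$. Only finitely many $g\in\Gamma$ satisfy $d(gZ,Z)\le2R$. By separability, some subgroup $L\supset G_1$ of finite index contains none of those which lie outside $G_1$. Then $d(g\Delta\widetilde X,\Delta\widetilde X)>2R$ for $g\in L\setminus G_1$. Consequently:
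\begin{itemize}
\item distinct tubes are more than $2R$ apart;
\item a wall of $L\cC$ within $2R$ of $gC$ belongs to $g\cC$;
\item two walls of $L\cC$ within $2R$ of each other belong to a common $g\cC$;
\item distinct $G$--orbits in $\cC$ lie in distinct $L$--orbits.
\end{itemize}
This proves (a).

\smallskip\emph{Proof of {\rm(b)}.} Let $y\in[z,z']$ lie in the interior of no tube. Starting from $y$, mark points of the segment in both directions as follows. The next mark is the first point at distance at least $R$ from the previous mark which is in the interior of no tube. If there is no such point, mark the endpoint. Stop when less than $R$ of the segment remains.

Consider the subsegment spanned by three consecutive marks. Its part outside the interiors of the tubes has length at most $2R$, so it meets at most one tube. If it meets $\inter gC$, it stays within $2R$ of $gC$ and meets only walls of $g\cC$. If it meets the interior of no tube, it meets at most one wall, by the third property above and the choice of $K$. In either case $\hat f_t$ agrees on it with $f_t$, up to isometries of source and target, and \eqref{reg} applies at the middle mark.

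So \eqref{chain} applies to the images of the marks. The extreme marks are within $R$ of $z$ and $z'$, which gives the bound $c+2+2R$ for the Gromov product at $\hat f_ty$. If $d(y,z)$ is large, there are either many steps or a long step between $y$ and $z$. In both cases the sum in \eqref{chain} is large. This proves (b).

\smallskip\emph{Proof of {\rm(c)}.} For $g\in G$ the segment $[o,go]$ lies in $C$ and meets only walls of $\cC$, so $\rho_t$ extends the representation of $G$. By (b) the orbit maps of $\rho_t$ are proper. As $L$ is torsion-free, $\rho_t$ is discrete and faithful. The axis of a nontrivial element of $G\cap gGg^{-1}$ lies in $C\cap gC$, which gives malnormality. If $h$ is not conjugate into $G$, its axis lies in no tube, so it contains a point $y$ outside all tubes. Apply (b) to the segments $[h^{-k}y,h^ky]$. The forward and backward $\rho_t(h)$--orbits of $\hat f_ty$ are unbounded and have bounded Gromov products, so $\rho_t(h)$ is loxodromic.
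\end{proof}

\section{Proof of Theorem 1}

Choose an element of $F$ whose repelling and attracting fixed points are close to $\xi_-$ and $\xi_+$, and let $\gamma$ be a high power of it. Then
\[
\gamma=g\,\tau_{2s}m_\gamma\,g^{-1},\qquad m_\gamma\in\mathbf M,
\]
with $g\in\mathbf H$ as close to $1$ and $s$ as large as we wish. Put $D^\pm=gD_s^\pm$ and $X^\pm=D^\pm\cap\Hb^n$. The element $\gamma$ maps the complement of $D^-$ onto the interior of $D^+$. The closure of the block lies in the slab between $X^-$ and $X^+$.

Fix a continuous function $\chi\colon[0,\theta_*]\to[0,1]$ which equals $1$ near $\theta_*$ and is supported in a small interval on which Lemma~\ref{L3} applies. For $t\in[0,1]$ put
\[
\theta=t\theta_s,\qquad\alpha=\chi(\theta)\,\alpha(\theta,g^{-1},g),\qquad\varphi=\varphi_{\theta,\alpha},\qquad\beta=\beta(\theta,\alpha).
\]
All angles vanish at $t=0$, and $\alpha\to0$ uniformly in $t$ as $g\to1$.

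\begin{lemma}\label{L6}
If $g$ is close enough to $1$ and $s$ is large enough, the following hold for all $t$.
\begin{enumerate}
\item[(a)] $\varphi$ is injective, $\varphi^{-1}(D^-)=X^-$, and $\varphi^{-1}(\beta D^+)=X^+$.
\item[(b)] For $t<1$, the half-spaces $D^-$ and $\beta D^+$ are disjoint. For $t=1$ they meet in one point $p$, and $\beta\gamma$ is parabolic with fixed point $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence with $g\to1$ and $s\to\infty$. We may assume that $\theta\to\theta_\infty$. Injectivity holds eventually by Lemma~\ref{L4}. The half-spaces $D^-$ and $\beta D^+$ shrink to $\varphi_{\theta_\infty,0}(\xi_-)$ and $\varphi_{\theta_\infty,0}(\xi_+)$. If $\theta_\infty<\theta_*$, these points are distinct and eventually $t<1$, so (b) holds. If $\theta_\infty=\theta_*$, then eventually $\beta=g\beta_\theta mg^{-1}$, and (b) follows from Lemma~\ref{L2}(b). In this case $D^-$ and $\beta D^+$ lie on opposite closed sides of $g\Sigma_\theta$.

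Suppose next that $z\notin X^-$ and $\varphi(z)\in D^-$ along the sequence. By Lemma~\ref{L2}(a), after passing to a subsequence, either $z\to\xi_-$, or $\theta_\infty=\theta_*$ and $z\to\xi_+$. In the first case $\varphi(z)=z$, a contradiction. In the second case Lemma~\ref{L4} puts $\varphi(z)$ on the open positive side of $g\Sigma_\theta$, again a contradiction. The argument for $\beta D^+$ is the same.
\end{proof}

Fix such a $\gamma$. Let $G=\langle\gamma\rangle$, with fixed points $\gamma^\pm$ and axis $A$. Let $\cC$ consist of the $G$--translates of the block, with the above angles. Take $o$ in the slab, before the block. Then $f_t=\varphi$ on the slab, and $\rho_t(\gamma)=\beta\gamma$ maps the complement of $D^-$ onto the interior of $\beta D^+$. It is loxodromic for $t<1$. Let $\Lambda_t$ be its set of fixed points.

By Lemma~\ref{L6}, $\varphi$ embeds the half-open slab $\Hb^n\setminus(\inter X^-\cup X^+)$ in the complement of $\inter D^-\cup\beta D^+$. The $\rho_t(\gamma)$--translates of this complement are disjoint and miss $\Lambda_t$. So condition (i) of Proposition~\ref{P5} holds.

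For $j\ge0$, the map $f_t$ sends $\gamma^jX^+\setminus\{\gamma^+\}$ into $\rho_t(\gamma)^j\beta D^+$. These closed half-spaces depend continuously on $t$, and as $j\to\infty$ they decrease to a point of $\Lambda_t$. The same holds at $\gamma^-$, so (ii) holds. Proposition~\ref{P5} now gives $L$, the maps $\hat f_t$, and a path of discrete faithful representations $\rho_t$ starting at the inclusion.

\subsection*{The limit set}
Fix $t$ and write $\hat f=\hat f_t$. We show that $\hat f$ extends continuously to $\Hb^n$. Let $z_j\in\HH^n$ tend to $\xi\in S^{n-1}$.

Suppose that $\xi$ is not an endpoint of an $L$--translate of $A$. Then the ray $[o,\xi)$ contains points $y_k\to\xi$ lying outside all tubes. For fixed $k$ and large $j$, the segment $[o,z_j]$ passes close to $y_k$. By regularity, $[\hat fo,\hat fz_j]$ passes within a uniform distance of $\hat fy_k$. Since $\hat fy_k$ leaves every compact set, $\hat fz_j$ converges to an ideal point $\hat f(\xi)$. The points $\hat fy_k$ are within a bounded distance of the ray to $\hat f(\xi)$, and also of the orbit $\rho_t(L)\hat fo$. So $\hat f(\xi)$ is a conical limit point.

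Suppose that $\xi=\gamma^\pm$, and let $\bar z_j$ be the projection of $z_j$ to $A$. Then $\hat f\bar z_j$ tends to the corresponding fixed point of $\rho_t(\gamma)$. If $z_j\in C$, then $d(\hat fz_j,\hat f\bar z_j)\le K$. If $z_j\notin C$, the segment from a fixed point $a\in A$ to $z_j$ leaves $C$ within $K+2$ of $\bar z_j$. By regularity at the exit point, $[\hat fa,\hat fz_j]$ passes within a uniform distance of $\hat f\bar z_j$. In both cases $\hat fz_j$ has the same limit as $\hat f\bar z_j$.

Thus $\hat f$ extends continuously, and $\Lambda(\rho_tL)=\hat f(S^{n-1})$. A line which is not a translate of $A$ has a point outside all tubes, so by regularity its endpoints have distinct images.

For $t<1$ all limit points are conical, so $\rho_t(L)$ is convex cocompact. Convex cocompact groups are quasiconformally stable \cite{Iz}. Hence each $\rho_t$ with $t<1$ is conjugate to $\rho_0$ by a homeomorphism of $S^n$, and is admissible. The representation $\rho_1$ has a parabolic element, so it lies in $\partial\Def(L)$.

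For $t=1$ we have $\hat f^{-1}(p)=\{\gamma^+,\gamma^-\}$. So the stabilizer of $p$ is $\langle\gamma\rangle$, and it acts cocompactly on $\Lambda(\rho_1L)\setminus\{p\}$. Every limit point outside the orbit of $p$ is conical. Hence $\rho_1(L)$ is geometrically finite with exactly one cusp.

\subsection*{The domain of discontinuity}
Put $\Omega=\Omega(\rho_1L)$, and move $p$ to $\infty$. Then $\rho_1(\gamma)$ is a screw motion of $\R^n$ along a line. Let $U$ be the set of points of the closed upper half-space at Euclidean distance at least $r$ from this line. By \cite{Bo}, for large $r$ the translates of $U$ are disjoint and lie in $\HH^{n+1}\cup\Omega$, and $L$ acts cocompactly on the complement $N$ of their relative interiors.

Each translate of $U$ retracts radially onto its frontier, so $N$ is a contractible $(n+1)$--manifold with boundary. The set $U\cap S^n$ and the frontier of $U$ are connected, and both are attached to the rest of $\Omega$ along the connected set $\R\times S^{n-2}$. So the components of $\partial N$ correspond to those of $\Omega$. Lefschetz duality gives $L$--equivariant isomorphisms
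\[
\widetilde H_0(\partial N)\cong H_1(N,\partial N)\cong H^n_c(N)\cong H^n(L;\Z L)\cong\Z ,
\]
and the action on the last group is trivial. Therefore $\Omega$ has exactly two components, and neither is moved by $L$. This proves (1). Let $\Omega^-$ be the component containing $U\cap S^n$.

The group $F_L$ is normal in $L$ and contains $\gamma$. Its maximal parabolic subgroups are therefore the $L$--conjugates of $\langle\gamma\rangle$. Their $F_L$--conjugacy classes are indexed by the infinite set $F_L\backslash L/\langle\gamma\rangle=L/F_L$. This proves (2).

Each class gives an end $S^1\times S^{n-2}\times[0,\infty)$ of $Q=\Omega^-/\rho_1(F_L)$, and these ends are disjoint. The cross-sections of any $k$ of them are independent in $H_{n-1}(Q;\mathbb Q)$, as one sees by intersecting with proper lines running to a further end. So $b_{n-1}(Q)=\infty$.

Let $n=3$, and cut off $k$ of these ends along tori. This gives a deformation retract $Q'$ of $Q$ whose boundary consists of $k$ tori. The kernel of $H_1(\partial Q';\mathbb Q)\to H_1(Q';\mathbb Q)$ is isotropic for the intersection form, so its dimension is at most $k$. Hence $b_1(Q)\ge k$ for every $k$. This proves (3). \qed

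\section{Proof of Theorem 2}

We prove more generally that $H^*(L,E)=0$ for every nontrivial irreducible finite-dimensional representation $E$ of $PSL_2\C$.

\begin{lemma}\label{L7}
Let $L\subset SL_2\C$ be a torsion-free uniform lattice, let $U$ be a finite-dimensional unitary representation of $L$, and let $a>0$. Then $H^*(L,\Sym^a\C^2\otimes U)=0$.
\end{lemma}

\begin{proof}
This is a known vanishing theorem \cite[Chapters II and VII]{BW}, and we recall the reason. Apply Matsushima's formula to the unitary representation of $SL_2\C$ induced from $U$. It expresses the cohomology as a sum of spaces $H^*(\mathfrak g,SU(2);\pi\otimes\Sym^a\C^2)$ with $\pi$ irreducible and unitary. By Wigner's lemma, such a space vanishes unless the two Casimir operators of $\mathfrak g\otimes\C=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ act on $\pi$ by $a(a+2)$ and $0$. In a unitary representation these operators are adjoint to each other, so their eigenvalues are complex conjugate. Hence no $\pi$ contributes.
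\end{proof}

Restriction to a subgroup of finite index is injective on cohomology in characteristic zero. So we may assume that $L$ is a torsion-free group of elements of norm one in a quaternion algebra $\mathcal B$ over $k$. Here $k$ has exactly one complex place, and $\mathcal B$ is ramified at every real place \cite{MR}. The lattice embedding is the restriction of a $k$--algebra embedding $j\colon\mathcal B\to M_2(\C)$. We have $E=\Sym^aj\otimes\Sym^{a'}\bar\jmath$, and after complex conjugation we may assume that $a>0$.

Since $\bar k\ne k$ and the two fields have the same degree, $\bar k\not\subset k$. So there is an automorphism $\eta$ of $\C$ which fixes $k$ pointwise but does not fix $\bar k$ pointwise. Consider the embedding $x\mapsto\eta(\bar x)$ of $k$. It is not complex conjugation, by the choice of $\eta$. It is not the inclusion, since $\eta(\bar k)=k=\eta(k)$ would force $\bar k=k$. It is therefore a real embedding.

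As $\mathcal B$ is ramified at this embedding, $\eta\circ\bar\jmath$ factors through Hamilton's quaternions, and its restriction to $L$ is conjugate into $SU(2)$. By the Skolem--Noether theorem, $\eta\circ j$ is conjugate to $j$. Applying $\eta$ to cochains gives a semilinear isomorphism
\[
H^*(L,E)\cong H^*\bigl(L,\Sym^aj\otimes\Sym^{a'}(\eta\circ\bar\jmath)\bigr).
\]
The right side vanishes by Lemma~\ref{L7}.

Now $\R^{3,1}\otimes\C=j\otimes\bar\jmath$ and $\mathfrak{so}(4,1)=\mathfrak{so}(3,1)\oplus\R^{3,1}$. So for every $L$ of finite index, $H^1(L,\R^{3,1})$ and $H^1(L,\mathfrak{so}(4,1))$ vanish. By Weil's theorem \cite{W}, the conjugacy class of the inclusion is open in $\Hom(L,\Conf(S^3))$. It is also closed: $L$ fixes no point of $S^3$, so a convergent sequence of conjugates has bounded conjugating elements. Being connected, it is a component. \qed

\medskip\noindent\textbf{Remark.} The same vanishing shows that all finite covers of these manifolds are locally rigid in $SL_4\R$.

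\section{Proof of Theorem 3}

Let $Q^+\subset\Hb^n$ be the closed half-space beyond the first wall of the block, and $Q^-$ the closed half-space before its last wall. Thus $\xi_\mp\notin Q^\pm$, and the block lies in $Q^+\cap Q^-$.

\begin{lemma}\label{L8}
Let $k\in\mathbf G$ be such that $B\cap kB$ is a single point $q$. For all large $s$ there are $\gamma',\gamma''\in\Gamma$ and angles on the block, with bending map $\varphi$ and final isometry $\beta$, such that $\varphi$ is injective and, as $s\to\infty$,
\[
\gamma'\beta\gamma''\to k,\qquad\gamma'Q^+\to q,\qquad\gamma''^{-1}Q^-\to k^{-1}q,\qquad\gamma'\varphi(Q^+\cap Q^-)\to q .
\]
\end{lemma}

\begin{proof}
The group $\mathbf H$ is the stabilizer of $B$, and it acts transitively on the balls externally tangent to $B$. So by Lemma~\ref{L2}(c) we can write $k=h\beta_\infty h'$ with $h,h'\in\mathbf H$. Then $q=h\xi_+$ and $k^{-1}q=h'^{-1}\xi_-$. Since $\tau_s$ is mixing on $\Gamma\backslash\mathbf H$, there are elements
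\[
\gamma'=h_s\tau_su_s,\qquad\gamma''=u_s'\tau_sh_s'
\]
of $\Gamma$ with $h_s\to h$, $h'_s\to h'$ and $u_s,u_s'\to1$. Take $\theta=\theta_s$ and $\alpha=\alpha(\theta_s,u_s,u_s')$. By \eqref{exact},
\[
\gamma'\beta\gamma''=h_s\,(\tau_s\beta_{\theta_s}\tau_s)\,m\,h_s'\to k .
\]
Injectivity follows from Lemma~\ref{L4}. By Lemma~\ref{L2}(a), the sets $Q^+$ and $\varphi(Q^+\cap Q^-)$ stay away from $\xi_-$, and $Q^-$ stays away from $\xi_+$. This gives the other three limits.
\end{proof}

\subsection*{Chains of balls}
Let $g_1,\dots,g_r$ be a free basis of $G'$, and let $\Omega'$ be an invariant component of $\Omega(G')$. After conjugating $G'$, we may assume that $B\subset\Omega'$ and that the $G'$--translates of $B$ are disjoint.

The manifold $\Omega'/G'$ is connected and has dimension at least $3$. So we can join $B$ to each $g_iB$ by a smooth arc in $\Omega'$ in such a way that all $G'$--translates of these arcs are disjoint and meet the translates of $B$ only at their endpoints. String small round balls along the arcs. For each $i$ we obtain a chain $B=B_0,B_1,\dots,B_N=g_iB$ in $\Omega'$, in which consecutive balls are tangent at points $p_j=B_{j-1}\cap B_j$. In the $G'$--invariant packing generated by the chains there are no other intersections. We may arrange that $n+1$ of the balls $B_1,\dots,B_{N-1}$ have affinely independent centres, and hence linearly independent normal vectors in $\R^{n+1,1}$.

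We work with one chain and omit $i$ where possible. Put $h_0=1$ and $h_N=g_i$. For $0<j<N$ choose $h_j\in\mathbf G$ with
\[
h_jB=B_j,\qquad h_j\xi_-=p_j,\qquad h_j\xi_+=p_{j+1}.
\]
Apply Lemma~\ref{L8} to $k_j=h_{j-1}^{-1}h_j$, obtaining $\gamma_j',\gamma_j''$ and $\beta_j$. Put $d_0=1$, $d_j=d_{j-1}\gamma_j'\gamma_j''$ and $\gamma_i=d_N$.

The walls of the chain are the $N$ translates of the block by the elements $d_{j-1}\gamma_j'$, together with the families $d_j\cA_1$ for $0<j<N$. After applying $d_j^{-1}$, the $j$th block shrinks to $\xi_-$ and the next one shrinks to $\xi_+$, while $\cA_1$ separates these two points. So for large $s$ the walls of the chain are nested and have disjoint closures.

Let $X_i^+$ be the closed half-space beyond the first wall of the chain. Let $X_i^-$ be the image under $\gamma_i^{-1}$ of the closed half-space before its last wall. By Lemma~\ref{L8}, these $2r$ half-spaces shrink to the $2r$ distinct points of tangency on $\partial B$. Moreover $\gamma_i$ maps the complement of $X_i^-$ into $X_i^+$. Hence $G=\langle\gamma_1,\dots,\gamma_r\rangle$ is a Schottky group.

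Let $Z$ be the closure of the part of $\Hb^n$ that is in no $X_i^-$ and beyond the last wall of no chain. It is a compact fundamental domain for $G$ on $\Hb^n\setminus\Lambda(G)$. Let $\cC$ be the set of $G$--translates of the walls of all the chains. Their closures are disjoint from each other and from $\Lambda(G)$. Take $o$ outside all the $X_i^\pm$.

\subsection*{Choice of the angles}
Give the blocks the angles provided by Lemma~\ref{L8}. Give $d_j\cA_1$ a vector of angles $a_j$, and let $S(a_j)$ be the corresponding product of rotations about the walls of $\cA_1$. The resulting representation of $G$ satisfies
\[
\rho(\gamma_i)=(\gamma_1'\beta_1\gamma_1'')\,S(a_1)\,(\gamma_2'\beta_2\gamma_2'')\cdots S(a_{N-1})\,(\gamma_N'\beta_N\gamma_N'').
\]
As $s\to\infty$, this function of $a=(a_1,\dots,a_{N-1})$ converges locally in $C^1$ to $k_1S(a_1)k_2\cdots k_N$. The limit function takes the value $g_i$ at $a=0$. The image of its derivative there is $\sum_j\R^{n+1,1}\wedge h_j\nu$. This is the whole Lie algebra, because $n+1$ of the vectors $h_j\nu$ are independent. So for large $s$ we can choose $a$, tending to $0$, with $\rho(\gamma_i)=g_i$ exactly. Then $\rho$ maps $G$ isomorphically onto $G'$.

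\subsection*{Verification of (i) and (ii)}
Let $f$ be the bending map of $\cC$. Call \emph{joints} the regions between the first and last walls of the blocks in $\cC$, and call \emph{cells} the components of their complement in $\Hb^n\setminus\Lambda(G)$. Cells correspond to the balls of the packing, and joints to the points of tangency.

After applying $d_j^{-1}$, the cell of $B_j$ is $\Hb^n$ with finitely many shrinking half-spaces removed. On it, $f$ is a bending along $\cA_1$ by angles tending to $0$, followed by an isometry tending to $h_j$. For $j=0$ or $N$ there is no bending. In particular $f$ is injective on each cell for large $s$, as in the proof of Lemma~\ref{L4}. By Lemma~\ref{L8}, the image of a joint shrinks to its point of tangency.

So for large $s$, the image $f(Z)$ lies in a fixed compact subset of $\HH^{n+1}\cup\Omega'$, on which space $G'$ acts properly discontinuously. With $\Lambda_t=\Lambda(G')$ this gives (ii). It also shows that $f$ maps $S^{n-1}\setminus\Lambda(G)$ into $\Omega'$.

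Suppose that for a sequence $s\to\infty$ there are distinct points $z,z'\in S^{n-1}\setminus\Lambda(G)$ with $f(z)=f(z')$. We may assume that $z\in Z$. By proper discontinuity, we may also assume that $z'$ lies in a fixed translate of $Z$ and that the common image converges to a point of the packing.

If the limit is not a point of tangency, then eventually $z$ and $z'$ lie in the same cell, which is impossible. If it is a point of tangency, then eventually each of $z,z'$ lies in the corresponding joint, or in a part of an adjacent cell that no other wall separates from the joint. On the union of these regions $f$ agrees, up to isometries, with the injective map $\varphi$ of Lemma~\ref{L8}. This is again impossible.

So (i) holds for large $s$. Proposition~\ref{P5}, applied to this constant family, proves the theorem. \qed

\begin{proof}[Proof of the Corollary]
First let $G'\subset PSL_2\C$ be a geometrically infinite group without parabolics on the boundary of Schottky space \cite{Ch}. It is free of finite rank. It acts discontinuously on each of the two balls of $S^3\setminus S^2$, so it is a function group in $S^3$. The group $\rho(L)$ of Theorem~\ref{T3} has no parabolics. If it were geometrically finite it would be convex cocompact. The image $G'$ of the quasiconvex subgroup $G$ would then be convex cocompact too, which it is not.

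Next let $G'$ be a free function group of finite rank in $S^3$ with infinitely many cusps \cite{K1,KP2}. Since $G$ is malnormal in $L$, non-conjugate maximal parabolic subgroups of $G'$ remain maximal and non-conjugate in $\rho(L)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. 18 (2013) 1045--1087.

\bibitem{Ag2} I.~Agol, \emph{Finiteness of arithmetic Kleinian reflection groups}, Proc. ICM Madrid 2006, Vol. II, 951--960.

\bibitem{BC} M.~Baker, D.~Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in $3$--manifolds}, J. Topol. 1 (2008) 603--642.

\bibitem{BHW} N.~Bergeron, F.~Haglund, D.~Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. 83 (2011) 431--448.

\bibitem{BW} A.~Borel, N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer. Math. Soc. (2000).

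\bibitem{Bo} B.~Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. 113 (1993) 245--317.

\bibitem{Ch} V.~Chuckrow, \emph{On Schottky groups with applications to Kleinian groups}, Ann. of Math. 88 (1968) 47--61.

\bibitem{Cl} L.~Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$--functions I, Academic Press (1990) 77--159.

\bibitem{CDP} M.~Coornaert, T.~Delzant, A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer (1990).

\bibitem{FP} S.~Francaviglia, J.~Porti, \emph{Rigidity of representations in $SO(4,1)$ for Dehn fillings on $2$--bridge knots}, arXiv:0712.1539.

\bibitem{Gi} R.~Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra 217 (1999) 65--72.

\bibitem{IMM} G.~Italiano, B.~Martelli, M.~Migliorini, \emph{Hyperbolic manifolds that fiber algebraically up to dimension $8$}, arXiv:2010.10200.

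\bibitem{Iz} H.~Izeki, \emph{Quasiconformal stability of Kleinian groups and an embedding of a space of flat conformal structures}, Conform. Geom. Dyn. 4 (2000) 108--119.

\bibitem{JM} D.~Johnson, J.~Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Progr. Math. 67 (1987) 48--106.

\bibitem{K1} M.~Kapovich, \emph{On the absence of Sullivan's cusp finiteness theorem in higher dimensions}, Amer. Math. Soc. Transl. Ser. 2, 163 (1995) 77--89.

\bibitem{K2} M.~Kapovich, \emph{Deformations of representations of discrete subgroups of $SO(3,1)$}, Math. Ann. 299 (1994) 341--354.

\bibitem{K3} M.~Kapovich, \emph{Kleinian groups in higher dimensions}, Progr. Math. 265 (2007) 485--562.

\bibitem{KP1} M.~Kapovich, L.~Potyagailo, \emph{On the absence of Ahlfors' finiteness theorem for Kleinian groups in dimension three}, Topology Appl. 40 (1991) 83--91.

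\bibitem{KP2} M.~Kapovich, L.~Potyagailo, \emph{On the absence of the Ahlfors and Sullivan theorems for Kleinian groups in higher dimensions}, Siberian Math. J. 32 (1991) 227--237.

\bibitem{MR} C.~Maclachlan, A.~Reid, \emph{The arithmetic of hyperbolic $3$--manifolds}, Springer (2003).

\bibitem{Mo} C.~Monroe, \emph{Branched bending in finite-volume hyperbolic manifolds}, arXiv:2604.22004.

\bibitem{P} L.~Potyagailo, \emph{The boundary of the deformation space of the fundamental group of some hyperbolic $3$--manifolds fibering over the circle}, Geom. Topol. Monogr. 1 (1998) 479--492.

\bibitem{Sc} K.~Scannell, \emph{Local rigidity of hyperbolic $3$--manifolds after Dehn surgery}, Duke Math. J. 114 (2002) 1--14.

\bibitem{W} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964) 149--157.

\end{thebibliography}

\end{document}
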